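\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,booktabs,hyperref}

\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\KK}{{\mathbb K}}
\newcommand{\pp}{{\mathfrak p}}
\newcommand{\qq}{{\mathfrak q}}
\newcommand{\bu}{{\bf u}}
\newcommand{\bv}{{\bf v}}
\newcommand{\be}{{\bf e}}
\newcommand{\bx}{{\bf x}}
\newcommand{\pred}{\preccurlyeq}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Ann}{Ann}
\newcommand{\define}[1]{{\bf\boldmath #1}}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exm}[thm]{Example}

\begin{document}

\title{Rescaling multiparameter persistent homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

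\begin{abstract}
\noindent Multiparameter persistent homology takes values in multigraded
modules over a polynomial ring. Harrington, Otter, Schenck and Tillmann showed
that the rank of such a module, which counts the classes that never die, is
unchanged when the module is intersected with the diagonal. We prove this by a
single change of variables in the relations that define a tensor product. The
proof needs no finiteness hypothesis, and applies to every irreducible
subvariety not contained in a coordinate hyperplane. The same identity gives
their stratification by associated primes. We also give an explicit
triangulation for their realization theorem.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{HOST}, Harrington, Otter, Schenck and Tillmann took up a problem of
Carlsson and Zomorodian \cite{CZ}: to find invariants of multiparameter
persistent homology (MPH) that detect long-lived classes. Their basic invariant
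is the rank of a module over $S=\KK[x_1,\dots,x_r]$, and their main theorem says
that it can be read from a single barcode.

\begin{thm*}[{\cite[\S5.2]{HOST}}]
Let $\KK$ be a field, $r\ge2$, and
$\pp=\langle x_1-x_2,\dots,x_{r-1}-x_r\rangle$. Every finitely generated
$\N^r$-graded $S$-module $M$ satisfies
\[
\rk_S(M)=\rk_{S/\pp}(M\otimes_SS/\pp)\,.
\]
\end{thm*}

We show that both sides equal the dimension of the vector space obtained from
$M$ by setting every variable equal to $1$. The whole argument consists of
Lemma~\ref{L:rescale} and Theorem~\ref{T:main}. It uses only the definitions of
rank and of tensor product.

Since \cite{HOST} contains several other results, we also treat those on the
Hilbert function, the stratification, the size of the strata, and realization.
The proof of the main theorem does not depend on any of them.

\subsection{Persistent homology}
The homology of a family of spaces that grows with $r$ parameters consists of
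vector spaces $M_\bu$, for $\bu\in\N^r$, and commuting maps
$x_i\colon M_\bu\to M_{\bu+\be_i}$. Their sum is a graded $S$-module. If $r=1$
and the module is finitely generated, it is described by a barcode, and its rank
is the number of infinite intervals. For $r>1$ there is no such description
\cite{CZ}. However, $S/\pp\cong\KK[t]$, so $M\otimes_SS/\pp$ does have a
barcode, and the theorem counts its infinite intervals.

\subsection{Related work}
We know of one published proof of the theorem, and of two standard techniques
from which it can also be deduced.

\begin{itemize}
\item Hilbert polynomials: the proof in \cite{HOST} is an induction on $r$. Each
step studies the kernel of $x_1-x_2$ in a four-term exact sequence, and compares
ranks through the leading coefficients of Hilbert polynomials.
\item Localization: graded modules over a Laurent polynomial ring are free; see
Perling \cite[\S5.3]{P}. In persistence this is used by Frankland and Stanley
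\cite[\S3]{FS} and by Giunti, Nolan, Otter and Waas \cite[Appendix B.3]{GNOW}.
To deduce the theorem one localizes $M$, extends the grading to $\Z^r$, proves
that a basis in degree zero is a free basis, and extends scalars.
\item Coefficient matrices: a multigraded presentation matrix has the same rank
as the matrix of its scalar coefficients; see Tchernev \cite{T} and Beecher
\cite{B}. To deduce the theorem one chooses a homogeneous presentation,
specializes it, rescales its rows and columns, and compares matrix ranks over
three fields.
\end{itemize}

The last two techniques are the closest to ours. Both rest on rescaling by
monomials, that is, on the torus action, and Lemma~\ref{L:rescale} is a form of
the classical freeness statement. We claim neither that idea nor that fact as
new. The simplification comes from rescaling the defining relations of the
tensor product directly. There is then no localized module to construct, no
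presentation or basis to choose, and no exactness to check.

\subsection{Structure of paper}
\begin{itemize}
\item Section~\ref{S:algebra} fixes notation and proves the rescaling lemma.
\item Section~\ref{S:diagonal} proves the main theorem.
\item Section~\ref{S:hilbert} recovers the rank from the Hilbert function and
series.
\item Section~\ref{S:primes} applies the lemma to associated primes and local
cohomology.
\item Section~\ref{S:realize}, which is independent of the others, realizes
modules by simplicial complexes.
\end{itemize}

\section{Multiparameter persistence and multigraded algebra}\label{S:algebra}

Except in Section~\ref{S:realize}, $\KK$ is an arbitrary field. We write
$\be_1,\dots,\be_r$ for the standard basis of $\N^r$, write $\pred$ for the
coordinatewise order, and put $\bx^\bu=x_1^{u_1}\cdots x_r^{u_r}$.

\begin{defn}
An $S$-module $M$ is \define{$\N^r$-graded} if it is a direct sum of
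$\KK$-subspaces $M_\bu$, for $\bu\in\N^r$, with
$x_iM_\bu\subseteq M_{\bu+\be_i}$. Elements of $M_\bu$ are \define{homogeneous}
of degree $\bu$. We put
\[
M_\infty=M\Big/\sum_{i=1}^r(x_i-1)M\,.
\]
\end{defn}

\begin{defn}
The \define{rank} of a module $N$ over a domain $R$ with fraction field $Q$ is
$\rk_R(N)=\dim_Q(N\otimes_RQ)$. It may be an infinite cardinal.
\end{defn}

\begin{lem}\label{L:rescale}
Let $M$ be an $\N^r$-graded $S$-module, and let $L$ be a commutative $S$-algebra
in which the image $\xi_i$ of every $x_i$ is a unit. Then, as $L$-modules,
\[
M\otimes_SL\cong M_\infty\otimes_\KK L\,.
\]
\end{lem}

\begin{proof}
Since the $x_i$ generate the $\KK$-algebra $S$, the two sides are the quotients
of $M\otimes_\KK L$ by the $L$-spans of the elements
\[
x_im\otimes1-m\otimes\xi_i\qquad\text{and}\qquad(x_im-m)\otimes1\,,
\]
respectively, where $m$ is homogeneous and $1\le i\le r$. Let $\theta$ be the
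automorphism of $M\otimes_\KK L$ that multiplies each summand
$M_\bu\otimes_\KK L$ by the unit $\xi^\bu=\xi_1^{u_1}\cdots\xi_r^{u_r}$. For
$m\in M_\bu$,
\[
\theta(x_im\otimes1-m\otimes\xi_i)=(x_im-m)\otimes\xi^{\bu+\be_i}\,.
\]
So $\theta$ carries the first span onto the second.
\end{proof}

\section{From MPH to PH: intersecting with the diagonal}\label{S:diagonal}

\begin{thm}\label{T:main}
Let $M$ be any $\N^r$-graded $S$-module, and let $\qq\subset S$ be a prime ideal
that contains no variable. Then
\[
\rk_S(M)=\dim_\KK M_\infty=\rk_{S/\qq}(M\otimes_SS/\qq)\,.
\]
In particular this holds for $\qq=\langle x_1-x_2,\dots,x_{r-1}-x_r\rangle$.
\end{thm}

\begin{proof}
Every $x_i$ is a unit in the fraction field $L$ of $S/\qq$. By
Lemma~\ref{L:rescale},
\[
\rk_{S/\qq}(M\otimes_SS/\qq)=\dim_L(M\otimes_SL)=\dim_\KK M_\infty\,.
\]
The case $\qq=(0)$ gives the first equality. The diagonal ideal is the kernel of
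the map $S\to\KK[t]$ with $x_i\mapsto t$, so it is prime and contains no
variable.
\end{proof}

This completes the proof of the theorem stated in the introduction.

\begin{rmk}
The condition on $\qq$ is necessary. If $x_i\in\qq$, then $M=S/\langle x_i\rangle$
has rank $0$, while $M\otimes_SS/\qq=S/\qq$ has rank $1$. Thus a line through
the origin computes the rank of every graded module exactly when it lies in no
coordinate hyperplane.
\end{rmk}

\begin{rmk}
We also avoid a delicate step. The proof in \cite{HOST} asserts that
$\langle x_1,x_2\rangle$ annihilates the kernel of $x_1-x_2$, after checking
this on homogeneous elements. But the kernel need not be multigraded. In
$S/\langle x_1^2,x_2^2\rangle$ it contains $x_1+x_2$, which $x_1$ does not kill.
The step can be repaired by using a power of the ideal: for $m$ in the kernel
and $n$ large, the equal elements $x_1^nm$ and $x_2^nm$ have no degree in common,
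so both vanish.
\end{rmk}

\begin{exm}
The ideal $M=\langle x_1,x_2\rangle\subset\KK[x_1,x_2]$ has generators $g_1,g_2$
and the relation $x_2g_1=x_1g_2$. In $M_\infty$ the relation reads $g_1=g_2$, so
$\dim_\KK M_\infty=1$. On the diagonal it reads $t(g_1-g_2)=0$, which leaves one
finite interval and one infinite interval.
\end{exm}

\section{The rank and the Hilbert function}\label{S:hilbert}

The relations $x_im=m$ that define $M_\infty$ are those that define the direct
limit of the spaces $M_\bu$. Hence Theorem~\ref{T:main} gives
\begin{equation}\label{E:limit}
\rk_S(M)=\dim_\KK\varinjlim M_\bu\,.
\end{equation}
This accounts for the other descriptions of the rank in \cite[\S3, \S5.1]{HOST}.

\begin{cor}
\begin{enumerate}
\item If a simplicial complex $X$ is the union of an increasing family of
subcomplexes $X_\bu$, then $\bigoplus_\bu H_i(X_\bu;\KK)$ has rank
$\dim_\KK H_i(X;\KK)$.
\item If $\bu,\bv\in\N^r$ and all entries of $\bu$ are positive, then the
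$\KK[\bx^\bu]$-module $\bigoplus_{j\ge0}M_{j\bu+\bv}$ has rank $\rk_S(M)$.
\end{enumerate}
\end{cor}

\begin{proof}
Apply \eqref{E:limit}. Homology commutes with directed unions, and the degrees
$j\bu+\bv$ are cofinal in $\N^r$.
\end{proof}

\begin{prop}
If $M$ is finitely generated, then $\dim_\KK M_\bu=\rk_S(M)$ for
$\bu\gg{\bf0}$. Moreover
\[
P({\bf t})=\prod_{i=1}^r(1-t_i)\cdot\sum_\bu(\dim_\KK M_\bu)\,{\bf t}^\bu
\]
is a polynomial, and $P(1,\dots,1)=\rk_S(M)$.
\end{prop}

\begin{proof}
The kernel and cokernel of $x_i$ on $M$ are graded, are killed by $x_i$, and are
finitely generated because $S$ is Noetherian. Their degrees therefore have
bounded $i$th coordinate. So there is a $d$ such that, for every $i$, the map
$x_i\colon M_\bu\to M_{\bu+\be_i}$ is bijective whenever $u_i\ge d$. With
\eqref{E:limit} this gives the first claim. It also shows that the factor
$1-t_i$ cancels all terms with $t_i$-exponent above $d$, so $P$ is a polynomial.
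Finally, $\dim_\KK M_\bu$ is the sum of the coefficients of $P$ in degrees
$\pred\bu$, which is $P(1,\dots,1)$ for $\bu\gg{\bf0}$.
\end{proof}

\section{Associated primes and stratification}\label{S:primes}

For $\tau\subseteq\{1,\dots,r\}$ put $S_\tau=\KK[x_i\mid i\in\tau]$ and
$\pp_\tau=\langle x_i\mid i\notin\tau\rangle$, so that
$S=S_\tau\oplus\pp_\tau$. Forgetting the coordinates outside $\tau$ makes an
$\N^r$-graded $S$-module into an $\N^\tau$-graded $S_\tau$-module. The latter is
seldom finitely generated, but Lemma~\ref{L:rescale} still applies to it.

\subsection{The strata}
A prime is \define{associated} to $M$ if it equals $\Ann(m)$ for some $m\in M$.
The stratification in \cite[\S4]{HOST} rests on the following classical fact,
which is derived there from the homogeneity of associated primes
\cite[IV.3]{Bo}.

\begin{thm}
Every associated prime of an $\N^r$-graded $S$-module $M$ is generated by
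variables.
\end{thm}

\begin{proof}
Let $\pp=\Ann(m)$ be prime and let $\tau=\{i\mid x_i\notin\pp\}$. Put
$L=\KK[x_i^{\pm1}\mid i\in\tau]$. No monomial of $S_\tau$ lies in $\pp$, so $m$
has nonzero image in the localization $M\otimes_{S_\tau}L$. By
Lemma~\ref{L:rescale} this is a free module over the domain $L$. Hence no
nonzero element of $S_\tau$ kills $m$. So $\pp\cap S_\tau=0$, and since
$\pp\supseteq\pp_\tau$ we get $\pp=\pp_\tau$.
\end{proof}

\subsection{The size of a stratum}
Let $\pp=\pp_\tau$. Following \cite[\S4.3--4.4]{HOST}, a homogeneous element
$a\in M$ \define{lives along $c_\pp$} if $\sqrt{\Ann(a)}=\pp$. The
\define{$c_\pp$-rank} of $M$ is the $S_\tau$-rank of the graded submodule
\[
H=H^0_\pp(M)=\{a\in M\mid\pp^na=0\text{ for some }n\}\,.
\]

\begin{prop}
Let $A$ be the $S_\tau$-span of the elements that live along $c_\pp$. Then
\[
\rk_{S_\tau}(A)=\rk_{S_\tau}(H)=\dim_\KK\Big(H\Big/\sum_{i\in\tau}(x_i-1)H\Big).
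\]
\end{prop}

\begin{proof}
An element $a$ lies in $H$ exactly when $\sqrt{\Ann(a)}\supseteq\pp$, so
$A\subseteq H$. If this containment of ideals is strict, then $\sqrt{\Ann(a)}$
contains a nonzero element of $S_\tau$, and $a$ is $S_\tau$-torsion. So every
homogeneous element of $H$ is in $A$ or is torsion. Thus $H/A$ is torsion, which
gives the first equality. The second is Theorem~\ref{T:main} over $S_\tau$.
\end{proof}

The same proof applies if inhomogeneous elements are allowed in the definition
of $A$.

\section{Multigraded modules as the homology of a multifiltration}\label{S:realize}

The next theorem was stated in \cite{CZ} and proved in \cite[\S2.3]{HOST}. As
there, and as in the related constructions of \cite{Le,BL}, we attach one cell
for each generator and each relation. Our only change is to write down a
triangulation and then suspend, in place of using simplicial approximation and
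mapping cylinders.

\begin{thm}
Let $\KK$ be $\mathbb F_p$, $\Q$ or $\Z$, let $M$ be a finitely generated
$\N^r$-graded $S$-module, and let $i>0$. There is a finite simplicial complex
with an increasing family of subcomplexes $X_\bu$ such that
$M\cong\bigoplus_\bu H_i(X_\bu;\KK)$ as graded $S$-modules.
\end{thm}

\begin{proof}
Present $M$ by finitely many homogeneous generators $g$ and nonzero homogeneous
relations $\rho=\sum_gc_{\rho g}\bx^{\deg\rho-\deg g}g$, where only generators
with $\deg g\pred\deg\rho$ occur. By lifting or clearing denominators, take the
$c_{\rho g}$ to be integers. Then $M_\bu$ has generators the $g$ with
$\deg g\pred\bu$, and relations $\sum_gc_{\rho g}g$ for $\deg\rho\pred\bu$. The
structure maps send $g$ to $g$.

Start with a vertex $*$ in degree ${\bf0}$. For each $g$, add in degree $\deg g$
an oriented hollow triangle on $*$ and two new vertices. For each $\rho$, let
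$(v_j)_{j\in\Z/n}$ be the closed edge path that goes $c_{\rho g}$ times around
the triangle of each $g$ in turn; here $n\ge3$. Add in degree $\deg\rho$ new
vertices $q$ and $p_j$, and the triangles
\[
\{v_j,v_{j+1},p_j\},\qquad\{v_{j+1},p_j,p_{j+1}\},\qquad\{p_j,p_{j+1},q\}
\qquad(j\in\Z/n),
\]
with their new edges. Let $X_\bu$ consist of the simplices added in degrees
$\pred\bu$.

If the $v_j$ were distinct, these triangles would form a disc, made of an
annulus and a cone, with the path as its boundary. Since $v_j\ne v_{j+1}$,
repetitions among the $v_j$ identify no two simplices that contain a new vertex.
So we have attached a $2$-cell along the path. Thus $X_\bu$ is a CW complex with
one vertex, a $1$-cell for each $g$ with $\deg g\pred\bu$, and a $2$-cell with
boundary $\sum_gc_{\rho g}g$ for each $\rho$ with $\deg\rho\pred\bu$. Cellular
homology gives $H_1(X_\bu;\KK)\cong M_\bu$, compatibly with inclusions. For
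$i>1$, suspend $i-1$ times, with the suspension points in degree ${\bf0}$.
\end{proof}

\begin{rmk}
With infinitely many generators and relations, the same construction realizes
every $\N^r$-graded module over these coefficient rings, by a multifiltration
that need not stabilize. This includes the tame modules of \cite[\S2.3]{HOST}.
\end{rmk}

\section{Conclusion}

Once the variables are units, rescaling each homogeneous piece of a module turns
every variable into $1$. Over the fraction fields of $S$ and of the diagonal,
this shows that the two ranks in the main theorem of \cite{HOST} are the same
number, $\dim_\KK M_\infty$. Applied to a subset of the variables, it identifies
the strata and computes their $c_\pp$-ranks.

\begin{thebibliography}{GNOW}

\bibitem[B]{B} A. Beecher, \emph{Upper bounds for Betti numbers of multigraded
modules}, arXiv:math/0611407.

\bibitem[BL]{BL} H. B. Bjerkevik and M. Lesnick, \emph{$\ell^p$-distances on
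multiparameter persistence modules}, arXiv:2106.13589.

\bibitem[Bo]{Bo} N. Bourbaki, \emph{Commutative algebra, Chapters 1--7},
Springer, 1998.

\bibitem[CZ]{CZ} G. Carlsson and A. Zomorodian, \emph{The theory of
multidimensional persistence}, Discrete Comput. Geom. \textbf{42} (2009),
71--93.

\bibitem[FS]{FS} M. Frankland and D. Stanley, \emph{Multiparameter persistence
modules in the large scale}, arXiv:2211.05981.

\bibitem[GNOW]{GNOW} B. Giunti, J. S. Nolan, N. Otter and L. Waas,
\emph{Amplitudes in persistence theory}, arXiv:2107.09036.

\bibitem[HOST]{HOST} H. A. Harrington, N. Otter, H. Schenck and U. Tillmann,
\emph{Stratifying multiparameter persistent homology}, SIAM J. Appl. Algebra
Geom. \textbf{3} (2019), 439--471; arXiv:1708.07390.

\bibitem[Le]{Le} M. Lesnick, \emph{The theory of the interleaving distance on
multidimensional persistence modules}, Found. Comput. Math. \textbf{15} (2015),
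613--650.

\bibitem[P]{P} M. Perling, \emph{Graded rings and equivariant sheaves on toric
varieties}, Math. Nachr. \textbf{263/264} (2004), 181--197; arXiv:math/0205311.

\bibitem[T]{T} A. B. Tchernev, \emph{Representations of matroids and free
resolutions for multigraded modules}, Adv. Math. \textbf{208} (2007), 75--134;
arXiv:math/0409591.

\end{thebibliography}

\end{document}
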